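# Optimal Private Low-Rank Approximation for Covariance Matrices under Pure and Approximate Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the release of the best rank-$k$ approximation of a $d\times d$ covariance matrix under $(\varepsilon,\delta)$-differential privacy, with error measured in Frobenius distance. For $k\le d/2$, we determine the optimal error up to absolute constants on every spectrum that satisfies the eigengap assumption of Mangoubi and Vishnoi (with a larger constant). The result holds for all $\varepsilon\le1$ and $0\le\delta\le c\varepsilon$, so it includes pure privacy. The optimal error is attained by an efficient algorithm that does not know the spectrum, and in general it is not attained by the Gaussian mechanism. Our lower bound needs no eigengap assumption. On every spectrum, a second algorithm matches it within a factor $O(\sqrt{\log(2\min\{k,\log(1/\delta)\})})$.

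## 1 Introduction

Let $M=\sum_i x_ix_i^\top$ be the covariance matrix of a dataset of vectors in the unit ball of $\mathbb R^d$. Let $\sigma_1\ge\dots\ge\sigma_d\ge0$ be its eigenvalues, and suppose $\sigma_k>\sigma_{k+1}$. If $P$ projects onto the top $k$ eigenvectors, then $M_k=PM$ is the best rank-$k$ approximation of $M$. We want to release a matrix $Y$ of rank at most $k$ that is close to $M_k$ and protects the individual vectors.

We use the model of [MV25], in which a mechanism $\mathcal A$ takes $M$ as its input. Two inputs are *neighbors* if $M=M_0+uu^\top$ and $M'=M_0+vv^\top$ with $M_0\succeq0$ and $\|u\|,\|v\|\le1$. The mechanism is $(\varepsilon,\delta)$-*private* if
$$\mathbb P(\mathcal A(M)\in S)\le e^\varepsilon\,\mathbb P(\mathcal A(M')\in S)+\delta$$
for all neighbors $M,M'$ and all events $S$.

Dwork, Talwar, Thakurta and Zhang [DTTZ14] analyzed the mechanism that adds Gaussian noise to $M$. Put $\kappa=\sigma_k/(\sigma_k-\sigma_{k+1})$. For a complex version of that mechanism, Mangoubi and Vishnoi [MV25] proved
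$$\big(\mathbb E\|Y-M_k\|_F^2\big)^{1/2}\le\tilde O\big(\kappa\sqrt{kd\log(1/\delta)}/\varepsilon\big).\tag{1}$$
They assume that $\sigma_k-\sigma_{k+1}$ is at least of order $\sqrt{d\log(1/\delta)}/\varepsilon$ and that $\sigma_1\le d^{50}$. Their earlier paper [MV22] has spectrum-dependent bounds when all the top $k$ gaps are large. Tran, Vishnoi and Vu [TVV25] obtained (1) with high probability, for real noise, without the hidden logarithms or the condition on $\sigma_1$.

For $\delta=0$, the exponential mechanism was studied in [CSS12, KT13]. More recently, [dN25, dNM26] obtained optimal rates for releasing the whole of $M$, including spectral error $O(d/\varepsilon)$. Together with [TVV25], this gives error $O(\kappa\sqrt k\,d/\varepsilon)$ for $M_k$ under a gap assumption. These results do not identify the least error that a private algorithm can achieve on a given spectrum.

**Our contributions.** We give an explicit formula for this error. Theorem 2.1 attains the formula under the gap assumption, and Theorem 2.2 shows that no private algorithm does better. The formula charges the factor $\sqrt{\log(1/\delta)}$ only to the eigenvalues that are not among the $\log(\varepsilon/\delta)$ closest to the $k$th gap. The closest ones should be treated as in pure privacy, with noise adapted to their positions. Theorem 2.3 removes the gap assumption at the cost of a factor that is constant for fixed $k$ and is at most of order $\sqrt{\log\log(1/\delta)}$.

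## 2 Main results

Throughout, $1\le k<d$, $0<\varepsilon\le1$ and $0\le\delta\le c_0\varepsilon$, where $c_0$ is a small absolute constant. The symbols $\lesssim$ and $\asymp$ hide absolute constants only. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_*$ for the nuclear norm, and $\operatorname{sym}(Z)=(Z+Z^\top)/2$. Set
$$L=\min\{d,\lfloor\ln(\varepsilon/\delta)\rfloor\},\qquad N=\sqrt{dL}/\varepsilon,\qquad m=\min\{k,d-k\}.$$
For a nonnegative vector $v$ with decreasing rearrangement $v^*$, let
$$K_L(v)=\sum_{j\le L}v_j^*+\Big(L\sum_{j>L}(v_j^*)^2\Big)^{1/2}.$$

We measure the spectrum from the midpoint $\mu=(\sigma_k+\sigma_{k+1})/2$:
$$\rho_j=|\sigma_j-\mu|,\qquad r_a=\sigma_{k+1-a}-\mu,\qquad s_b=\mu-\sigma_{k+b},\qquad g_a=r_a+s_a\quad(a\le m).$$
Thus $g_1$ is the $k$th eigengap. Define
$$U(t)=\frac1\varepsilon K_L\Big(\Big(\frac1{\rho_j+t}\Big)_{j\le d}\Big),\qquad \bar U=\min\{1,U\},$$
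$$\Phi=\sum_{a=1}^m\bar U(g_a)^2,\qquad\Psi=\sum_{i=1}^k\min\{\sigma_i,N\}^2 .$$

### 2.1 Private low-rank covariance approximation

Let $\mathcal W(p,q)$ be the law of $G_1G_2$, where $G_1$ and $G_2$ are independent standard Gaussian matrices of sizes $p\times(p+q+1)$ and $(p+q+1)\times q$. Let $\bar N$ be the constant multiple of $N$ fixed in (3) below. Hats mark quantities computed from $\hat M$, and $B_+$ is the positive part of a symmetric matrix $B$.

> **Algorithm 1.** Input: $M,k,\varepsilon,\delta$.
> 1. If $L=d$, draw $Z\sim(8/\varepsilon)\mathcal W(d,d)$. Otherwise give $Z$ independent centered Gaussian entries of standard deviation $32\sqrt L/\varepsilon$. Set $\hat M=M+\operatorname{sym}(Z)$.
> 2. Compute the $k\times(d-k)$ statistic $T(M)$ of Section 5.1.
> 3. Perturb $T(M)$ as in Section 5.2, and convert the result to a rank-$k$ projector $\hat P$.
> 4. If $\hat\sigma_k\ge3\bar N$, set $Y_0=(\hat M-\hat\sigma_kI)_++\hat\sigma_k\hat P$. Otherwise set $Y_0=(\hat M-3\bar NI)_+$. Output a nearest matrix $Y$ of rank at most $k$.

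**Theorem 2.1 (Private low-rank covariance approximation).** *Algorithm 1 is $(\varepsilon,\delta)$-private. There is an absolute constant $C_0$ such that, if $g_1\ge C_0N$, then*
$$\mathbb E\|\hat P-P\|_F^2\lesssim\Phi,\qquad \mathbb E\|Y-M_k\|_F^2\lesssim kN^2+\sigma_k^2\Phi .$$
*For every $M$ with $g_1>0$, it satisfies $\mathbb E\|Y-M_k\|_F^2\lesssim\kappa^2kN^2$.*

The proof is in Section 5. The algorithm uses a constant number of eigendecompositions and polynomially many further operations. The last bound already implies (1), with no hidden logarithms and no hypotheses.

The first bound can be much smaller. Take $\sigma_1=\dots=\sigma_{k-1}=2\sigma_k$, $\sigma_{k+1}\ge\sigma_k/2$ and $\sigma_{k+2}=0$, with $g_1\ge C_0N$. The root mean squared error is then of order $\sqrt{kdL}/\varepsilon+\kappa/\varepsilon$, so $\kappa$ multiplies neither the dimension nor $\sqrt{\log(1/\delta)}$.

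In comparison, consider the Gaussian mechanism as this spectrum is scaled to infinity. Its error in the $(k,k+1)$ entry converges to $\kappa$ times the noise in that entry. It is therefore suboptimal by a factor of order $\sqrt{\log(1/\delta)}$ when $\kappa^2\ge kdL$.

### 2.2 A lower bound for every spectrum

Let $\mathcal R(\sigma)$ be the infimum, over $(\varepsilon,\delta)$-private mechanisms, of the largest value of $\mathbb E\|\mathcal A(M)-M_k\|_F^2$ among matrices $M$ with spectrum $\sigma$. The mechanism may depend on $\sigma$ and may output any matrix. Define $\mathcal R_P(\sigma)$ in the same way with $P$ in place of $M_k$.

**Theorem 2.2 (Lower bound).** *For every spectrum with $g_1>0$, we have $\mathcal R_P(\sigma)\gtrsim\Phi$ and $\mathcal R(\sigma)\gtrsim\sigma_k^2\Phi$. If $k\le d/2$, then also $\mathcal R(\sigma)\gtrsim\Psi$.*

The proof is in Section 6. Combined with Theorem 2.1, it gives
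$$\mathcal R(\sigma)\asymp kN^2+\sigma_k^2\Phi\qquad\text{whenever } k\le d/2\text{ and }g_1\ge C_0N .$$
Under the same gap assumption, $\mathcal R_P(\sigma)\asymp\Phi$ for every $k$.

The lower bound concerns mechanisms that are functions of $M$, as in [MV25]. Mechanisms that inspect the individual vectors can do better on nearly low-rank data [SS21].

### 2.3 Arbitrarily small eigengaps

Let $a$ range over the powers of two that are at most $\min\{m,L\}$, and put
$$\Phi^+=\Phi+\Big(\sum_a\sqrt a\,\bar U(g_a)\Big)^2 .$$
Since $U$ is decreasing, $\sum_a a\,\bar U(g_a)^2\le2\Phi$. By Cauchy–Schwarz, $\Phi^+\lesssim\log(2\min\{m,L\})\,\Phi$.

**Theorem 2.3 (No eigengap assumption).** *For every spectrum with $g_1>0$, we have $\mathcal R_P(\sigma)\lesssim\Phi^+$ and $\mathcal R(\sigma)\lesssim\Psi+\sigma_k^2\Phi^+$. In particular, for $k\le d/2$,*
$$\Psi+\sigma_k^2\Phi\ \lesssim\ \mathcal R(\sigma)\ \lesssim\ \Psi+\log(2\min\{k,L\})\,\sigma_k^2\Phi .$$

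The proof is in Section 7. Its algorithm is private on all inputs, but it takes $\sigma$ as a public parameter.

The two bounds agree up to constants when $k$ or $\varepsilon/\delta$ is bounded. They also agree when the terms $\sqrt a\,\bar U(g_a)$ decay geometrically away from the largest one. We do not know whether $\mathcal R_P(\sigma)\asymp\Phi$ holds for all spectra.

## 3 Preliminaries

### 3.1 The functional $K_L$

Following Montgomery-Smith [MS90], let $\|v\|_{(n)}$ be the maximum of $\sum_{\ell=1}^n\|v_{J_\ell}\|$ over disjoint, possibly empty, index sets $J_1,\dots,J_n$. This is a symmetric monotone norm, and
$$\|v\|_{(L)}\le K_L(v)\le2\|v\|_{(L)}\le4\|v\|_{(\lceil L/2\rceil)},\qquad \|v\|_{(L)}\le\sqrt L\,\|v\| .\tag{2}$$
The first inequality follows by splitting $v^*$ after its $L$th entry. For the second, test with singletons and with the residue classes modulo $L$. For the third, keep the larger half of the summands. The last is Cauchy–Schwarz.

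We also use that $U(t)\le2N/t$, and that $U(t/\lambda)\le\lambda U(t)$ for $\lambda\ge1$.

### 3.2 Noise and privacy

The law $\mathcal W(p,q)$ is invariant under left and right rotations. Its entries are centered and uncorrelated, with variance $p+q+1$. It is an easily sampled substitute for the nuclear-norm $K$-norm noise of [HT10, dN25].

**Lemma 3.1.** *The density $f$ of $\mathcal W(p,q)$ satisfies $f(Z+\Delta)\ge e^{-\|\Delta\|_*}f(Z)$.*

*Proof.* The matrix $W=G_1G_1^\top$ has density proportional to $(\det W)^{q/2}e^{-\operatorname{tr}W/2}$. Given $W$, the columns of $G_1G_2$ are independent Gaussian vectors with covariance $W$. Hence
$$f(Z)\propto\int_{W\succ0}\exp\big(-\tfrac12\operatorname{tr}W-\tfrac12\operatorname{tr}Z^\top W^{-1}Z\big)\,dW .$$
Let $S=(\Delta\Delta^\top)^{1/2}$ and $S'=(\Delta^\top\Delta)^{1/2}$. The matrices
$$\begin{pmatrix}W&Z\\Z^\top&Z^\top W^{-1}Z\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}S&\Delta\\\Delta^\top&S'\end{pmatrix}$$
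are positive semidefinite. The Schur complement of their sum gives
$$(Z+\Delta)^\top(W+S)^{-1}(Z+\Delta)\preceq Z^\top W^{-1}Z+S'.$$
Now restrict the integral for $f(Z+\Delta)$ to matrices $W+S$ with $W\succ0$, and use $\operatorname{tr}S=\operatorname{tr}S'=\|\Delta\|_*$. ∎

**Lemma 3.2 (Composition).** *Suppose a mechanism successively releases $F_j+Z_j/\alpha_j$, where $F_j$ depends on the input and on earlier releases, and the $Z_j$ are independent. For $j\in\mathcal J_1$, let $Z_j\sim\mathcal W(p_j,q_j)$. For $j\in\mathcal J_2$, let $Z_j$ be standard Gaussian, with $\mathcal J_2=\emptyset$ if $L=d$. Fix two inputs, and let $\Delta_j$ be the difference of their values of $F_j$. Suppose that, for every transcript,*
$$\sum_{j\in\mathcal J_1}\alpha_j\|\Delta_j\|_*\le\frac\varepsilon4,\qquad\sum_{j\in\mathcal J_2}\alpha_j^2\|\Delta_j\|_F^2\le\nu:=\frac{\varepsilon^2}{256L}.$$
*Then the two transcript laws satisfy the privacy inequality with parameters $(\varepsilon/2,\delta/2)$.*

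*Proof.* By Lemma 3.1, the log-likelihood ratio is at most $\varepsilon/4+\nu/2+\xi$. Here $\xi$ is a sum of conditionally centered Gaussians of total conditional variance at most $\nu$.

If $L=d$, then $\xi=0$ and we are done. Otherwise the additive error in the privacy inequality is at most
$$\mathbb E(\xi-\varepsilon/8)_+\le\int_{\varepsilon/8}^\infty e^{-u^2/2\nu}\,du\le\frac{\varepsilon e^{-2L}}{32L}\le\frac\delta2 .\qquad∎$$

Neighbors differ by at most $2$ in nuclear norm, so Step 1 of Algorithm 1 is $(\varepsilon/2,\delta/2)$-private. A standard Gaussian $p\times q$ matrix has norm above $\sqrt p+\sqrt q+u$ with probability at most $e^{-u^2/2}$. Hence there is a constant multiple $\bar N\ge N$ of $N$ such that
$$\mathbb P(\|\hat M-M\|>u\bar N)\le e^{-ud}\qquad(u\ge1).\tag{3}$$

### 3.3 Matrix inequalities

**Lemma 3.3.** *Let $\varphi\in C_c^\infty(\mathbb R)$, and let $A,B$ be symmetric.*

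*(a) $\|\varphi(A)-\varphi(B)\|_*\le C_\varphi\|A-B\|_*$.*

*(b) If $\varphi$ is constant near $0$ and $w(y)=|y|/(1+y^2)$, then*
$$\Big\|\frac d{du}\varphi(A+uxx^\top)\Big|_{u=0}\Big\|_*\le C_\varphi\|x\|\,\|w(A)x\| .$$

*Proof.* Part (a) follows from Fourier inversion and $\|e^{iuA}-e^{iuB}\|_*\le|u|\|A-B\|_*$.

For (b), let $R=(I+A^2)^{-1}$. Splitting $\varphi$ into even and odd parts gives $\varphi(A)=\varphi_0(R)+AR\,\varphi_1(R)$. Here $\varphi_0,\varphi_1\in C_c^\infty$, and $\varphi_1$ vanishes near $0$ and near $1$. The derivatives of $R$ and $AR$ are
$$-R(Axx^\top+xx^\top A)R\qquad\text{and}\qquad Rxx^\top R-ARxx^\top AR .$$
The first has nuclear norm at most $2\|x\|\|w(A)x\|$. By (a), this controls the derivatives of $\varphi_0(R)$ and $\varphi_1(R)$. The second is multiplied on the right by $\varphi_1(R)$, and $\|\varphi_1(R)x\|\le C_\varphi\|w(A)x\|$. ∎

**Lemma 3.4.** *Let $G_i$ be independent standard Gaussian matrices with at most $n_i$ rows and columns. For fixed $A_i,B_i$,*
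$$\mathbb E\Big\|\sum_iA_iG_iB_i\Big\|\lesssim\Big(\sum_in_i\|A_i\|^2\|B_i\|^2\Big)^{1/2}.$$

*Proof.* This is Chevet's argument. Index the process $\sum_i\langle A_i^\top x,G_iB_iy\rangle$ by unit vectors $x,y$. Its increments are dominated in $L^2$ by those of
$$\sqrt2\sum_i\big(\|B_i\|\langle A_i^\top x,\gamma_i\rangle+\|A_i\|\langle B_iy,\gamma_i'\rangle\big),$$
where the $\gamma_i,\gamma_i'$ are independent standard Gaussian vectors. Apply the Sudakov–Fernique inequality. ∎

We also use two standard facts. The Gaussian Poincaré inequality states that $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$. Lévy's inequality states that partial sums of independent symmetric vectors satisfy $\mathbb E\max_{j\le n}\|S_j\|\le2\,\mathbb E\|S_n\|$.

## 4 Overview of proofs

The identity $M_k=(M-\sigma_kI)_++\sigma_kP$ separates the problem into two parts. The first part is a Lipschitz function of $M$, and it accounts for $\Psi$. The projector accounts for $\Phi$.

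**The upper bound with a gap.** A rough estimate $\hat M$ provides a public eigenbasis. In that basis, the top eigenspace of $M$ is the graph of a matrix that solves a Riccati equation, as in Stewart [Ste73]. Multiplying its entries by the gaps gives a statistic of bounded nuclear sensitivity. We release this statistic in dyadic blocks, in the spirit of [NTZ13], giving each row its own allocation of the privacy budget.

**The lower bound.** As in Wahl's non-private bounds [Wah21], we reduce to equivariant estimators and rotate one eigenvector at a time. Approximate privacy does not control Fisher information, so we use a volume argument in the tradition of [HT10]. The rotations depend on at most $\lceil L/2\rceil$ parameters, which is few enough that $\delta$ is negligible. Each parameter moves a whole group of coordinates, and optimizing over the groups produces $K_L$. For linear queries, a related interpolation between pure and approximate privacy appears in [SU16].

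**The upper bound without a gap.** We work outward from $\mu$ through dyadic scales. At each scale, noise is added only in a secret subspace that contains the eigenvectors near $\mu$. The output law does not depend on which such subspace is used. Two neighbors can therefore be analyzed with the same subspaces.

## 5 Private rank-$k$ approximation: Proof of Theorem 2.1

### 5.1 A statistic of bounded sensitivity

Condition on $\hat M$, which has $\hat g_1>0$ almost surely. Work in its eigenbasis, so that $\hat M=\operatorname{diag}(\hat A,\hat D)$. Order the basis so that $\hat A$ has entries $\hat\mu+\hat r_a$ and $\hat D$ has entries $\hat\mu-\hat s_b$.

Fix $\varphi\in C_c^\infty$ with $|\varphi|\le2$ and $\varphi(y)=y$ on $[-1,1]$. Set
$$E=\frac{\hat g_1}{40}\,\varphi\Big(\frac{40(M-\hat M)}{\hat g_1}\Big),\qquad\text{so that}\qquad\|E\|\le\frac{\hat g_1}{20}.$$
The Davis–Kahan theorem [DK70] shows that the principal angles between the top-$k$ eigenspaces of $\hat M+E$ and $\hat M$ have sines at most $1/19$. So the former space is the row space of $(I\ \ X)$ for a $k\times(d-k)$ matrix $X$ with $\|X\|\le1/10$. Define
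$$T(M)=\hat AX-X\hat D,\qquad\text{that is,}\qquad T_{ab}=(\hat r_a+\hat s_b)X_{ab}.$$

**Lemma 5.1.** *For fixed $\hat M$, all neighbors satisfy $\|T(M)-T(M')\|_*\lesssim1$.*

*Proof.* Invariance of the row space under $\hat M+E$ says that $T=(I\ \ X)E\binom{-X}{I}$. Therefore
$$T-T'=(I\ \ X)(E-E')\binom{-X}I+(0\ \ X-X')E'\binom{-X}I+(I\ \ X')E'\binom{X'-X}0 .$$
The formula $X=\int_0^\infty e^{-u\hat A}Te^{u\hat D}du$ gives $\|X-X'\|_*\le\|T-T'\|_*/\hat g_1$. It follows that
$$\|T-T'\|_*\le1.01\|E-E'\|_*+0.11\|T-T'\|_* .$$
Finally, $\|E-E'\|_*\lesssim1$ by Lemma 3.3(a). ∎

### 5.2 Releasing the statistic

**Lemma 5.2.** *For fixed $\hat M$, there is an $(\varepsilon/2,\delta/2)$-private release $\tilde T$ such that*
$$\mathbb E\sum_{a,b}\frac{(\tilde T_{ab}-T_{ab})^2}{(\hat r_a+\hat s_b)^2}\lesssim\sum_{a\le m}\hat U(\hat g_a)^2 .$$

*Proof.* We treat the entries with $a\le b$. The others are released in the same way, with rows and columns exchanged. For $a\le b$ we have $a\le m$ and
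$$\hat r_a+\hat s_b\ge(\hat g_a+\hat s_b)/2 .\tag{4}$$

To the entries with $b>L$, add Gaussian noise of standard deviation $C\sqrt L/\varepsilon$. By (4), their contribution in row $a$ is at most a constant times
$$\frac L{\varepsilon^2}\sum_{b>L}(\hat g_a+\hat s_b)^{-2}\le\hat U(\hat g_a)^2 .$$

For the remaining entries, let $L'=\min\{L,d-k\}$. For each $\ell\ge0$ with $2^\ell\le L'$, put
$$A_\ell=\{a\le m:a<2^{\ell+1}\},\qquad B_\ell=\{b\le L':2^\ell\le b<2^{\ell+1}\},$$
$$h_{a\ell}=\frac{2^\ell}{\hat g_a+\hat s_{2^\ell}},\qquad H_a=\sum_\ell h_{a\ell},\qquad D_\ell=\operatorname{diag}\big(\sqrt{h_{a\ell}/H_a}\big)_{a\in A_\ell}.$$
Release $D_\ell\,T[A_\ell,B_\ell]+(C/\varepsilon)Z_\ell$ with $Z_\ell\sim\mathcal W(|A_\ell|,|B_\ell|)$, and then multiply by $D_\ell^{-1}$.

For a rank-one matrix $\Delta=xy^\top$, Cauchy–Schwarz gives
$$\sum_\ell\|D_\ell\Delta[A_\ell,B_\ell]\|_*=\sum_\ell\|D_\ell x_{A_\ell}\|\,\|y_{B_\ell}\|\le\|x\|\|y\| .$$
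By the singular value decomposition, the left side is at most $\|\Delta\|_*$ for every $\Delta$. Lemmas 5.1 and 3.2 now give privacy when $C$ is large.

An entry in row $a$ of block $\ell$ has variance $\lesssim2^\ell H_a/(\varepsilon^2h_{a\ell})$. By (4), row $a$ contributes at most a constant times
$$\sum_\ell\frac{2^\ell}{(\hat g_a+\hat s_{2^\ell})^2}\cdot\frac{2^\ell H_a}{\varepsilon^2h_{a\ell}}=\frac{H_a^2}{\varepsilon^2}.$$
Since $\hat s_b$ is nondecreasing, $H_a\le2\sum_{b\le L'}(\hat g_a+\hat s_b)^{-1}\le2\varepsilon\hat U(\hat g_a)$. ∎

Set $\tilde X_{ab}=\tilde T_{ab}/(\hat r_a+\hat s_b)$, and let $\hat P$ project onto the row space of $(I\ \ \tilde X)$. By composition, Algorithm 1 is $(\varepsilon,\delta)$-private.

### 5.3 From the projector to the matrix

**Lemma 5.3.** *For any rank-$k$ projector $\hat P$, the output of Step 4 satisfies*
$$\mathbb E\|Y-M_k\|_F^2\lesssim\Psi+\sigma_k^2\,\mathbb E\|\hat P-P\|_F^2+\varepsilon^{-2}.$$

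*Proof.* Since $M_k$ has rank at most $k$, we have $\|Y-M_k\|_F\le2\|Y_0-M_k\|_F$. Put $z=\|\hat M-M\|$.

Projection onto the positive semidefinite cone satisfies $\|A_+-B_+\|_F^2\le\langle A_+-B_+,A-B\rangle$. So if $A_+$ and $B_+$ have rank at most $r$, then
$$\|A_+-B_+\|_F\le\sqrt{2r}\,\|A-B\| .\tag{5}$$

If $\hat\sigma_k\ge3\bar N$, apply (5) to $\hat M-\hat\sigma_kI$ and $M-\sigma_kI$. This gives
$$\|Y_0-M_k\|_F\lesssim\sqrt k\,z+\sigma_k\|\hat P-P\|_F .$$
When $z\le\bar N$, we also have $\sigma_k\ge2\bar N$, so $kz^2\lesssim\Psi$.

If $\hat\sigma_k<3\bar N$, apply (5) to $\hat M-3\bar NI$ and $M-(3\bar N+z)I$. By Weyl's inequality we may take $r=\#\{i\le k:\sigma_i>3\bar N-z\}$. This gives
$$\|Y_0-M_k\|_F^2\lesssim rz^2+\sum_{i\le k}\min\{\sigma_i,3\bar N+z\}^2 .$$
The right side is $\lesssim\Psi$ when $z\le\bar N$, and $\lesssim kz^2$ otherwise.

It remains to note that (3) gives $\mathbb E[kz^2\mathbf 1_{z>\bar N}]\lesssim d^3e^{-d}\varepsilon^{-2}\lesssim\varepsilon^{-2}$. ∎

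### 5.4 Completing the proof

Choose $C_0$ with $C_0N=50\bar N$, and suppose $g_1\ge C_0N$. Then $U(g_a)\le1$ for all $a$.

On the event $\|\hat M-M\|\le g_1/50$, we have $\hat g_1\ge0.96g_1$. Hence $E=M-\hat M$, and $P$ projects onto the row space of $(I\ \ X)$. Weyl's inequality also gives $\hat U(\hat g_a)\le2U(g_a)$.

The matrix $(I\ \ X)$ has singular values at least $1$, so
$$\|\hat P-P\|_F=\sqrt2\,\|P(I-\hat P)\|_F\le\sqrt2\,\|(I\ \ X)(I-\hat P)\|_F\le\sqrt2\,\|X-\tilde X\|_F .$$
By Lemma 5.2, this event contributes $O(\Phi)$ to $\mathbb E\|\hat P-P\|_F^2$.

With $u=g_1/(50\bar N)\ge1$, the complementary event contributes at most
$$2de^{-ud}\lesssim(ud)^{-2}\lesssim(\varepsilon g_1)^{-2}\lesssim\Phi .$$
Thus $\mathbb E\|\hat P-P\|_F^2\lesssim\Phi$, and Lemma 5.3 gives the bound for $Y$.

For the last assertion, $\Phi\le4kN^2/g_1^2$. If $g_1<C_0N$, then $\|\hat P-P\|_F^2\le2k\lesssim kN^2/g_1^2$. In both cases Lemma 5.3 gives $\mathbb E\|Y-M_k\|_F^2\lesssim\kappa^2kN^2$. ∎

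## 6 Lower bound for every spectrum: Proof of Theorem 2.2

Replace $\mathcal A(M)$ by $O^\top\operatorname{sym}(\mathcal A(OMO^\top))\,O$, where $O$ is a Haar orthogonal matrix. This preserves privacy and does not increase the worst-case risk on the given spectrum. The new mechanism is *equivariant*: conjugating its input conjugates its output law.

Let $\Sigma=\operatorname{diag}(\sigma)$. In the next two lemmas, $Q$ is the output on $\Sigma$ of an equivariant $(\varepsilon,\delta)$-private mechanism whose values are orthogonal projectors. We fix an index $i$ and a set $J$ such that $\sigma_j\ne\sigma_i$ for all $j\in J$, and we put $v_j=1/|\sigma_i-\sigma_j|$.

### 6.1 Rotating one eigenvector

For $\theta$ supported on $J$ with $\|\theta\|\le1/2$, let $q=\sqrt{1-\|\theta\|^2}$ and
$$O_\theta=I+\theta e_i^\top-e_i\theta^\top-(1-q)e_ie_i^\top-\frac{\theta\theta^\top}{1+q},\qquad Q^\theta=O_\theta QO_\theta^\top .$$
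The matrix $O_\theta$ is the plane rotation that takes $e_i$ to $qe_i+\theta$.

**Lemma 6.1.** *If $\sum_j\theta_j^2/v_j^2\le9/\varepsilon^2$, then for every event $S$,*
$$\mathbb P(Q^\theta\in S)\le e^{20}\big(\mathbb P(Q\in S)+20\delta/\varepsilon\big).$$

*Proof.* Let $A=\Sigma-\sigma_iI$. The matrix $F=A(O_\theta-I)^\top$ equals $-A\theta\,(e_i+\theta/(1+q))^\top$. It has rank at most one and norm at most $3\sqrt2/\varepsilon$.

So $O_\theta\Sigma O_\theta^\top-\Sigma=O_\theta F+F^\top$ has rank at most two, trace zero, and norm at most $9/\varepsilon$. It therefore equals $xx^\top-yy^\top$ with $\|x\|^2,\|y\|^2\le9/\varepsilon$.

Each of $\Sigma$ and $O_\theta\Sigma O_\theta^\top$ reaches $\Sigma+xx^\top$ in at most $10/\varepsilon$ steps between neighbors. Apply the privacy inequality along this path, and use equivariance. ∎

### 6.2 The error in one eigenvector

**Lemma 6.2.** *There is an absolute constant $\eta>0$ such that, if $\mathbb EQ_{jj}\le\eta$ for all $j\in J$, then*
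$$p:=\mathbb E(1-Q_{ii})\gtrsim\min\{1,K_L(v)^2/\varepsilon^2\}.$$

*Proof.* Let $R_0$ be a small absolute constant. We may assume $p\le\eta R_0^2$. Fix any $R\in(0,R_0]$ with $p\le\eta R^2$.

By (2), there are disjoint nonempty sets $J_1,\dots,J_n\subseteq J$, with $n\le\lceil L/2\rceil$, such that the numbers $\gamma_\ell=\|v_{J_\ell}\|/\varepsilon$ satisfy $\|\gamma\|_1\ge K_L(v)/(4\varepsilon)$. It suffices to show that $\|\gamma\|_1\le10^6R$.

*A family of rotations.* Given $b$ with $0\le b_\ell\le\gamma_\ell$, define a $J\times n$ matrix $\Theta$ by
$$\Theta_{j\ell}=b_\ell v_j^2/\|v_{J_\ell}\|^2\ \text{ for }j\in J_\ell,\qquad\Theta_{j\ell}=0\ \text{ otherwise}.$$
Then $\|\Theta\|\le\|b\|_\infty$ and $\sum_j(\Theta\zeta)_j^2/v_j^2\le\|\zeta\|^2/\varepsilon^2$. We will always have $\|b\|\le8R$, so Lemma 6.1 applies to $\theta=\Theta\zeta$ for $\|\zeta\|\le3$.

Let $\Pi:\mathbb R^J\to\mathbb R^n$ sum the coordinates in each $J_\ell$. Set
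$$B=\Pi\Theta=\operatorname{diag}(b),\qquad H=\Pi Q_{JJ}\Theta,\qquad y(Q)=\Pi Q_{J,i}.$$
Since $O_\theta^\top e_i=qe_i-\theta$, direct multiplication gives
$$y(Q^{\Theta\zeta})=q\,y(Q)-H\zeta+\beta B\zeta,\qquad\beta=\Big\langle e_i-\frac\theta{1+q},\,Q(qe_i-\theta)\Big\rangle .\tag{6}$$
As functions of $\theta$, both $q$ and $\beta$ have gradients bounded by an absolute constant. Also $\beta(0)=Q_{ii}$.

*A typical event.* The law of $Q$ is invariant under conjugation by diagonal sign matrices. Hence $\mathbb EQ_{jl}Q_{j'l'}=0$ unless every index occurs an even number of times among $j,l,j',l'$. Using $\sum_jQ_{jl}^2=Q_{ll}$, we obtain $\mathbb E\|y(Q)\|^2\le p$ and
$$\sum_{\ell'}\mathbb EH_{\ell'\ell}^2\le\mathbb E\Big(\sum_lQ_{ll}\Theta_{l\ell}\Big)^2+2\sum_l\Theta_{l\ell}^2\,\mathbb EQ_{ll}\le3\eta b_\ell^2 .$$
For small $\eta$, Markov's inequality shows that the event
$$\mathcal G=\big\{\|y(Q)\|\le R,\ \ Q_{ii}\ge0.99,\ \ \|H\|_F\le\|b\|/10,\ \ |\operatorname{tr}H|\le\|b\|_1/10\big\}$$
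has probability at least $1/2$. For small $R_0$, we have $\beta\in[0.9,1.1]$ on $\mathcal G$.

*No single $\gamma_\ell$ is large.* Suppose $\gamma_\ell>8R$. Take $b=8Re_\ell$ and $\zeta=e_\ell$. On $\mathcal G$, equation (6) gives
$$\|y(Q^{\Theta\zeta})\|\ge7.2R-0.8R-R>R .$$
But $\mathbb P(\|y(Q)\|>R)\le\eta$. Lemma 6.1 then gives $1/2\le e^{20}(\eta+20c_0)$, which is false for small $\eta$ and $c_0$. So $\|\gamma\|_\infty\le8R$.

*The sum is not large.* Suppose $\|\gamma\|_1>10^6R$, and take $b=40R\gamma/\|\gamma\|_1$. Then $\|b\|_1=40R$, and $\|b\|^2\le\|b\|_\infty\|b\|_1\le R^2/16$.

Define $\phi(\zeta)=y(Q^{\Theta\zeta})/R$ on the ball $\|\zeta\|\le3$. On $\mathcal G$, equation (6) gives $\|\phi\|\le2$. It also gives
$$D\phi=\frac{\beta B-H}R+\frac{\big(y(Q)\nabla q^\top+B\zeta\,\nabla\beta^\top\big)\Theta}R .$$
The last term has nuclear norm $O(R)$, hence at most $1$. So $\operatorname{tr}D\phi\ge31$ and $\|D\phi\|_F\le2$. Applying $\ln x\le x-1$ to the squared singular values of $I-D\phi$ yields
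$$\ln|\det(I-D\phi)|\le-\operatorname{tr}D\phi+\tfrac12\|D\phi\|_F^2\le-29 .$$

For each $\|x\|\le1$, the map $\zeta\mapsto x+\phi(\zeta)$ sends the ball of radius $3$ into itself. By Brouwer's theorem, the image of $\zeta\mapsto\zeta-\phi(\zeta)$ therefore contains the unit ball. Let $\omega_n$ be the volume of the unit ball. On $\mathcal G$, it follows that the set $\{\|\zeta\|\le3:\|\zeta-\phi(\zeta)\|\le1\}$ has volume at least $e^{29}\omega_n$.

By Fubini's theorem and Lemma 6.1,
$$\begin{aligned}\tfrac12e^{29}\omega_n&\le\int_{\|\zeta\|\le3}\mathbb P\big(\|\zeta-y(Q^{\Theta\zeta})/R\|\le1\big)\,d\zeta\\&\le e^{20}\int_{\|\zeta\|\le3}\Big(\mathbb P\big(\|\zeta-y(Q)/R\|\le1\big)+\frac{20\delta}\varepsilon\Big)d\zeta\\&\le e^{20}\omega_n\Big(1+\frac{20\cdot3^n\delta}\varepsilon\Big).\end{aligned}$$
Since $3^n\delta/\varepsilon\le3^{(L+1)/2}e^{-L}\le\sqrt3$, this is a contradiction. ∎

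### 6.3 Completing the proof

Let $Y$ be the equivariant output on $\Sigma$. Let $\lambda_j=\sigma_j\mathbf 1_{j\le k}$, and put
$$\mathcal R_j=\mathbb E\|(Y-\lambda_jI)e_j\|^2,\qquad\mathcal R=\sum_j\mathcal R_j=\mathbb E\|Y-\Sigma_k\|_F^2 .$$
For $h>0$, let $Q$ be the spectral projector of $Y$ for the interval $[h/2,\infty)$. Then
$$\mathbb E(1-Q_{ii})\le4\mathcal R_i/h^2\quad(\lambda_i\ge h),\qquad\mathbb EQ_{jj}\le4\mathcal R_j/h^2\quad(j>k).\tag{7}$$

*The term $\Phi$.* Take $h=\sigma_k$. Let $p_j$ be the left side of (7) for index $j$, and let $\mathcal E=\sum_jp_j\le4\mathcal R/\sigma_k^2$. Call $j$ *bad* if $p_j>\eta$. The number $n_0$ of bad indices is at most $\mathcal E/\eta$.

Fix $a$ with $2n_0\le a\le m$. The vector $x_b=1/(g_a+s_b)$ has all entries at most $1/g_a$, and its first $a$ entries are at least $1/(2g_a)$. At least $n_0$ of the first $a$ indices $k+b$ are not bad. So deleting the bad entries decreases $\|x\|_{(L)}$ by a factor of at most $3$.

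Apply Lemma 6.2 with $i=k+1-a$ and with $J$ the set of indices above $k$ that are not bad. Since $\sigma_i-\sigma_{k+b}\le g_a+s_b$, we get
$$p_{k+1-a}\gtrsim\min\{1,\|x\|_{(L)}^2/\varepsilon^2\}.$$
The same argument for $I-Q$ bounds $p_{k+a}$ below in terms of the vector $(1/(g_a+r_b))_b$. By (2) and the triangle inequality,
$$p_{k+1-a}+p_{k+a}\gtrsim\bar U(g_a)^2 .$$
Summing over $a$ gives $\Phi\lesssim2n_0+\mathcal E\lesssim\mathcal R/\sigma_k^2$. With $\lambda_j=\mathbf 1_{j\le k}$ and $h=1$, the same proof gives the bound for $\mathcal R_P$.

*The term $\Psi$.* Let $k\le d/2$. The indices $i\le k$ with $\sigma_i^2\le16\mathcal R/(\eta d)$ contribute $O(\mathcal R)$ to $\Psi$.

For any other $i\le k$, take $h=\sigma_i$. By (7), at most $d/4$ indices $j>k$ have $\mathbb EQ_{jj}>\eta$. The remaining ones form a set $J$ with $|J|\ge d/4$ and $v_j\ge1/\sigma_i$, so $K_L(v)\gtrsim\sqrt{dL}/\sigma_i$. Lemma 6.2 and (7) give $\mathcal R_i\gtrsim\min\{\sigma_i,N\}^2$. Summing over $i$ finishes the proof. ∎

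## 7 Arbitrarily small eigengaps: Proof of Theorem 2.3

It suffices to give an $(\varepsilon/2,\delta/2)$-private projector with $\mathbb E\|\hat P-P\|_F^2\lesssim\Phi^+$. Indeed, if $\sigma_1\le1/\varepsilon$, then the zero matrix has squared error $\Psi$. Otherwise $\Psi\ge\varepsilon^{-2}$, and we combine $\hat P$ with Steps 1 and 4 of Algorithm 1 using Lemma 5.3.

### 7.1 The mechanism

The following parameters depend only on the public spectrum $\sigma$. For a small absolute constant $c_1$, let
$$t_*=\min\{t\ge g_1:U(t)\le c_1\},\qquad t_j=2^{j-2}t_* .$$
Let $J\ge1$ be the first index with $t_J\ge\max_i\rho_i$. For $1\le j\le J$, let $n_j$ be the number of indices $i$ with $\rho_i\le8t_j$. Some of these are at most $k$ and the rest exceed $k$. Let $m_j\ge1$ be the size of the smaller group, so that $g_{m_j}\le16t_j$.

Put $\mathcal J_1=\{j:n_j\le L\}$, and let $\mathcal J_2$ contain the other stages. For $j\in\mathcal J_1$, set
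$$y_j=\frac{n_j}{\varepsilon t_j},\qquad D_0=\sum_{j\in\mathcal J_1}y_j,\qquad D_1=\sum_{j\in\mathcal J_1}\sqrt{m_j}\,y_j,\qquad\beta_j^2=\frac{y_j}{2D_0}+\frac{\sqrt{m_j}\,y_j}{2D_1}.$$
Then $\sum\beta_j^2\le1$. For a small absolute constant $c_2$, define
$$(\alpha_j,\theta_j)=\begin{cases}\big(c_2\varepsilon\beta_jt_j,\ \ y_j/\beta_j\big),&j\in\mathcal J_1,\\[2pt] \big(c_2\varepsilon t_j/\sqrt L,\ \ \sqrt{Ln_j}/(\varepsilon t_j)\big),&j\in\mathcal J_2.\end{cases}$$

Fix a smooth even function $\chi$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$. For an arbitrary input $M$, put $A=M-\mu I$ and
$$\chi_j=\chi(A/t_j),\qquad h_j=\operatorname{sgn}(A)(\chi_j-\chi_{j-1}),\qquad\psi_j=\chi\Big(\frac{\operatorname{tr}\chi(A/(4t_j))}{n_j}\Big).$$
Let $\mathcal N_j$ be the spectral subspace of $A$ for $(-4t_j,4t_j)$. If $\psi_j>0$, then $\dim\mathcal N_j<2n_j$. If $M$ has spectrum $\sigma$, then every $\psi_j$ equals $1$.

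Let $d_j=\min\{d,4n_j\}$. The map $\operatorname{clip}$ truncates the eigenvalues of a symmetric matrix to $[-2,2]$.

> **Algorithm 2.** Set $S_0=0$. For $j=1,\dots,J$:
> 1. Choose a subspace $V_j$ of dimension $d_j$, containing $\mathcal N_j$ if $\psi_j>0$. Let $B_j$ be an orthonormal basis of $V_j$.
> 2. Draw a $d_j\times d_j$ matrix $\tilde Z_j$, from $\mathcal W(d_j,d_j)$ if $j\in\mathcal J_1$ and standard Gaussian otherwise. Set $Z_j=\operatorname{sym}(B_j\tilde Z_jB_j^\top)/\alpha_j$.
> 3. Set $F_j=\psi_j(S_{j-1}+h_j)$, $X_j=\operatorname{clip}(F_j+Z_j)$ and $S_j=\psi_j\chi_{j+1}X_j\chi_{j+1}$.
>
> Output the projector $\hat P$ onto the top $k$ eigenvectors of $X_J$.

### 7.2 Privacy

**Lemma 7.1.** *Algorithm 2 is $(\varepsilon/2,\delta/2)$-private on all inputs.*

*Proof.* We first show that the output law does not depend on the choice of the $V_j$. If $\psi_j=0$, then $S_j=0$. If $\psi_j>0$, any two choices of $V_j$ are related by an orthogonal map that fixes $\mathcal N_j$ pointwise. Both $F_j$ and $\chi_{j+1}$ are supported on $\mathcal N_j$, the noise is rotation invariant, and $\operatorname{clip}$ is equivariant. So the conditional law of $S_j$ given $S_{j-1}$ is unchanged. At the last stage, $V_J=\mathbb R^d$.

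Fix neighbors $M$ and $M'=M-uu^\top+vv^\top$. Each requires fewer than $2n_j$ dimensions of $V_j$, so we may use the same $V_j$ and $B_j$ for both. We apply Lemma 3.2 to the releases $B_j^\top F_jB_j+\tilde Z_j/\alpha_j$, which determine the $X_j$. With $X_0=0$,
$$F_j=\psi_j(\psi_{j-1}\chi_jX_{j-1}\chi_j+h_j),\qquad\|X_{j-1}\|\le2 .$$

Hold $X_{j-1}$ fixed, and differentiate along the segment $A_\tau$, $\tau\in[0,1]$, between the two inputs. Put
$$\omega_j(\tau)=\|w(A_\tau/t_j)u\|+\|w(A_\tau/t_j)v\| .$$
By Lemma 3.3(b), the derivatives of $\chi_j$, $h_j$, $\chi(A/(4t_j))$ and $\chi(A/(4t_{j-1}))$ have nuclear norm $\lesssim\omega_j/t_j$.

It follows that $|\dot\psi_j|\lesssim\omega_j/(n_jt_j)$. Where $\dot\psi_j\ne0$, the matrix it multiplies has rank below $2n_j$ and norm at most $3$. Similarly, $|\dot\psi_{j-1}|\lesssim\omega_j/(n_{j-1}t_j)$, and where it is nonzero, $\chi_j$ has rank below $2n_{j-1}$. Therefore
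$$\|F_j(M)-F_j(M')\|_*\lesssim\bar\omega_j/t_j,\qquad\bar\omega_j=\int_0^1\omega_j(\tau)\,d\tau .$$

The sum $\sum_jw(y/t_j)^2$ is bounded uniformly in $y$, so $\sum_j\bar\omega_j^2\lesssim1$. By Cauchy–Schwarz, $\sum_{j\in\mathcal J_1}\beta_j\bar\omega_j\lesssim1$. Both hypotheses of Lemma 3.2 hold when $c_2$ is small. ∎

We now fix $c_2$. The constant $c_1$ is chosen last.

### 7.3 The size of the noise

**Lemma 7.2.** *We have $\sum_j\theta_j^2\lesssim c_1^2$ and $\sum_jm_j\theta_j^2\lesssim\Phi^+$.*

*Proof.* Sort the distances as $\rho_{(1)}\le\rho_{(2)}\le\cdots$. Exchanging the order of summation and summing geometric series gives
$$\sum_{i\ge j,\ i\in\mathcal J_1}y_i\lesssim\frac1\varepsilon\sum_{l\le L}\frac1{\rho_{(l)}+t_j}\le U(t_j),$$
$$\sum_{i\ge j,\ i\in\mathcal J_2}\theta_i^2\lesssim\frac L{\varepsilon^2}\sum_{l\le d}\frac1{(\max\{\rho_{(l)},\rho_{(L)}\}+t_j)^2}\le U(t_j)^2 .$$
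For $j\in\mathcal J_1$ we have $\theta_j^2\le2D_0y_j$. Thus $\sum_j\theta_j^2\lesssim U(t_1)^2\le4c_1^2$.

If $m_j\ge a$, then $16t_j\ge g_a$, and so $U(t_j)\le16\bar U(g_a)$. Consequently,
$$\sum_{j\in\mathcal J_2}m_j\theta_j^2=\sum_{a\le m}\ \sum_{j\in\mathcal J_2:\,m_j\ge a}\theta_j^2\lesssim\Phi .$$
Also $\sum_{j\in\mathcal J_1}m_j\theta_j^2\le2D_1^2$. With $a$ ranging over powers of two up to $\min\{m,L\}$,
$$D_1\le\sum_a\sqrt{2a}\sum_{j\in\mathcal J_1:\,m_j\ge a}y_j\lesssim\sum_a\sqrt a\,\bar U(g_a).\qquad∎$$

From now on, $M$ has spectrum $\sigma$ and the $V_j$ are fixed. Put $E_j=\chi_{j+1}Z_j\chi_{j+1}$. Since $\chi_{J+1}=I$, we have $E_J=Z_J$. For $\ell\ge0$, define
$$\Gamma_\ell=\max_{i:\,n_i\ge2^\ell}\|Z_i\|+\max_j\Big\|\sum_{i\le j,\ n_i\ge2^\ell}E_i\Big\|,$$
where empty maxima are zero. Let $\ell_*$ be the least $\ell$ with $\Gamma_\ell\le1/4$.

**Lemma 7.3.** *If $c_1$ is small enough, then $\mathbb E[2^{\ell_*}\mathbf 1_{\ell_*\ge1}]\lesssim\sum_j\theta_j^2$.*

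*Proof.* We have $\mathbb E\|Z_i\|^2\lesssim\theta_i^2$, which bounds the first term of $\Gamma_\ell$. For the second term, apply Lévy's inequality. Then apply Lemma 3.4 conditionally on the first Gaussian factors of the stages in $\mathcal J_1$. Together these give
$$\mathbb E\Gamma_\ell\lesssim\Big(\sum_i\theta_i^2\Big)^{1/2}.$$
By Lemma 7.2, $\mathbb E\Gamma_\ell\le1/8$ when $c_1$ is small.

The function $\Gamma_\ell$ is $2$-Lipschitz in each $Z_i$ for the operator norm. Its squared gradient in the Gaussian variables of stage $i$ is at most $4\alpha_i^{-2}(\|G_1\|^2+\|G_2\|^2)$ for $i\in\mathcal J_1$, and at most $4\alpha_i^{-2}$ for $i\in\mathcal J_2$. In both cases the expectation is $\lesssim\theta_i^2/n_i$.

The Poincaré and Chebyshev inequalities now give
$$\mathbb E[2^{\ell_*}\mathbf 1_{\ell_*\ge1}]\le\sum_\ell2^{\ell+1}\,\mathbb P(\Gamma_\ell>1/4)\lesssim\sum_\ell2^\ell\sum_{i:\,n_i\ge2^\ell}\frac{\theta_i^2}{n_i}\le2\sum_i\theta_i^2 .\qquad∎$$

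### 7.4 Completing the proof

Let $j_0$ be the last stage with $n_j<2^{\ell_*}$, or $0$ if there is none. For $j\ge j_0$, define the reference process
$$X_j^0=\sum_{i\le j}h_i+\sum_{j_0<i<j}E_i+Z_j\mathbf 1_{j>j_0}.$$
By the definition of $\ell_*$, we have $\|X_j^0\|\le5/4$.

The cutoff $\chi_j$ is the identity on the support of $h_i$ for $i<j$, and on the support of $E_i$ for $i<j-1$. So for $j>j_0$, the processes $X_j^0$ and $X_j$ obey the same recursion. Both clipping and the map $X\mapsto\chi_jX\chi_j$ are contractions in Frobenius norm. When $j_0\ge1$, both processes are supported on $V_{j_0}$ at stage $j_0$. Hence
$$\|X_J-X_J^0\|_F^2\le\|X_{j_0}-X_{j_0}^0\|_F^2\le36\cdot2^{\ell_*}\mathbf 1_{\ell_*\ge1}.\tag{8}$$

Write $X_J^0=F+E$, where
$$F=\operatorname{sgn}(A)(I-\chi_0),\qquad E=\sum_{i>j_0}E_i,\qquad\|E\|\le1/4 .$$
In the eigenbasis of $M$, the block $PE_j(I-P)$ has at most $m_jn_j$ nonzero entries, each of variance $\lesssim\theta_j^2/n_j$. Doob's inequality, applied to these independent centered blocks in reverse order, gives
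$$\mathbb E\|PE(I-P)\|_F^2\lesssim\sum_jm_j\theta_j^2 .\tag{9}$$

Let $m_0$ be the smaller of $\#\{i\le k:\rho_i<t_*/2\}$ and $\#\{i>k:\rho_i<t_*/2\}$. For $a\le m_0$ we have $g_1\le g_a<t_*$, and so $U(g_a)>c_1$. Thus $m_0\lesssim\Phi$.

We finish with a variant of the curvature argument of Vu and Lei [VL13]. In the eigenbasis of $M$, put
$$\xi=\tfrac12\|\hat P-P\|_F^2=\sum_{i\le k}(1-\hat P_{ii})=\sum_{i>k}\hat P_{ii}.$$
The entries $F_{ii}$ are nonnegative for $i\le k$ and nonpositive for $i>k$. On one of the two sides, all but $m_0$ of them have absolute value $1$. Hence $\langle F,P-\hat P\rangle\ge\xi-m_0$.

By the choice of $\hat P$, we have $\langle X_J,\hat P-P\rangle\ge0$. Each of the two diagonal blocks of $\hat P-P$ has nuclear norm $\xi$. Therefore
$$\xi-m_0\le\langle X_J-F,\hat P-P\rangle\le\frac\xi2+\sqrt{2\xi}\,\Big(\sqrt2\,\|PE(I-P)\|_F+\|X_J-X_J^0\|_F\Big).$$
It follows that
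$$\xi\lesssim m_0+\|PE(I-P)\|_F^2+\|X_J-X_J^0\|_F^2 .$$
Take expectations and use (8), (9), and Lemmas 7.2 and 7.3. Since every $m_j\ge1$, we obtain $\mathbb E\|\hat P-P\|_F^2\lesssim\Phi^+$. ∎
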